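\documentclass{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oH}{\overline{H}_n}
\newcommand{\oR}{\overline{\mathbb{R}}}

\begin{document}

\title{Maps preserving singular differences\\ of symmetric and hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$ and let $H_n$ be the space of real symmetric or of complex hermitian $n\times n$ matrices. Suppose that $\phi:H_n\to H_n$ satisfies $\det(X-Y)=0\Rightarrow\det(\phi(X)-\phi(Y))=0$. With no further assumption we prove that either $\phi$ is a congruence up to sign, transposition and translation, or its range is nowhere dense. If $\phi$ preserves the relation $\rank(X-Y)\le1$, then three values $Y_1<Y_2<Y_3$ already force the first alternative. Both theorems have versions on arbitrary matrix domains, where linear fractional maps appear. They answer two questions of Mori and \v Semrl.
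\end{abstract}

\section{Introduction}

Throughout, $n\ge2$ is an integer, $\F$ is $\R$ or $\C$, and $H_n$ is the space of hermitian $n\times n$ matrices over $\F$. For $\F=\R$ the words hermitian and unitary mean symmetric and orthogonal. We write $X\le Y$ if $Y-X$ is positive semidefinite and $X<Y$ if it is positive definite. Finitely many matrices form a \emph{chain} if they can be numbered so that $X_1<\dots<X_k$. A \emph{matrix domain} is a nonempty open connected subset of $H_n$. The \emph{open intervals} are $H_n$ itself and the nonempty sets of the form
$$
(A,B)=\{X: A<X<B\},\qquad \{X:X>A\},\qquad \{X:X<B\}.
$$
We also put $[A,B]=\{X:A\le X\le B\}$.

Let $\U$ be a matrix domain. A map $\phi:\U\to H_n$ \emph{preserves singular differences} if
\begin{equation}\label{sing}
\det(X-Y)=0\ \Rightarrow\ \det(\phi(X)-\phi(Y))=0,\qquad X,Y\in\U .
\end{equation}
Two matrices are \emph{coherent} if their difference has rank at most one, and $\phi$ \emph{preserves coherency} if
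\begin{equation}\label{coh}
\rank(X-Y)\le1\ \Rightarrow\ \rank(\phi(X)-\phi(Y))\le1,\qquad X,Y\in\U .
\end{equation}
The implications go in one direction only, and $\phi$ need not be injective, surjective, continuous or measurable. The two conditions coincide for $n=2$. On an open interval (\ref{coh}) implies (\ref{sing}), and for $n\ge3$ condition (\ref{sing}) is much weaker.

For $K\in H_n$ put $\psi_K(X)=(XK+I)^{-1}X$ whenever $XK+I$ is invertible. Then $\psi_K(X)=X(KX+I)^{-1}\in H_n$ and
$$
\psi_K(X)-\psi_K(Y)=(XK+I)^{-1}(X-Y)(KY+I)^{-1}.
$$
We call $\phi:\U\to H_n$ \emph{standard} if there are $X_0\in\U$, $K,S\in H_n$, $c\in\{-1,1\}$ and an invertible matrix $T$ over $\F$ such that $(X-X_0)K+I$ is invertible for all $X\in\U$ and
$$
\phi(X)=c\,T\,\psi_K(X-X_0)\,T^*+S,\qquad X\in\U,
$$
or the same formula holds with $\psi_K(X-X_0)$ replaced by its transpose. Standard maps preserve the rank of differences, so they satisfy (\ref{sing}) and (\ref{coh}). Our main theorem says that every other solution has a small range.

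\begin{theorem}\label{main}
Let $n\ge2$, let $\U\subset H_n$ be a matrix domain, and let $\phi:\U\to H_n$ preserve singular differences or preserve coherency. Then either $\phi$ is standard, or $\phi(\J)$ is nowhere dense in $H_n$ for every open interval $\J\subset\U$.
\end{theorem}

For coherency preservers, three values are enough to decide between the alternatives.

\begin{theorem}\label{three}
Let $n\ge2$, let $\U\subset H_n$ be a matrix domain, and let $\phi:\U\to H_n$ preserve coherency. The following are equivalent.
\begin{itemize}
\item[(a)] The map $\phi$ is standard.
\item[(b)] There are $A<B<C$ with $[A,C]\subset\U$ such that $\phi(A),\phi(B),\phi(C)$ form a chain.
\item[(c)] The range of $\phi$ is not a Lebesgue null set.
\end{itemize}
If $\U=H_n$, they are also equivalent to the following condition.
\begin{itemize}
\item[(d)] The range of $\phi$ contains three matrices $Y_1<Y_2<Y_3$.
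\end{itemize}
\end{theorem}

If $XK+I$ is invertible for all $X\in H_n$, then $K=0$. On the whole space the two theorems therefore give the following.

\begin{corollary}\label{global}
Let $n\ge2$ and $\phi:H_n\to H_n$. Assume either that $\phi$ preserves singular differences and the closure of its range has an interior point, or that $\phi$ preserves coherency and its range contains three matrices $Y_1<Y_2<Y_3$. Then there are $c\in\{-1,1\}$, $S\in H_n$ and an invertible matrix $T$ such that $\phi(X)=cTXT^*+S$ for all $X$, or $\phi(X)=cTX^tT^*+S$ for all $X$.
\end{corollary}

The subject goes back to Hua \cite{Hu1,Hu2}, who described the bijections preserving adjacency, that is, the relation $\rank(X-Y)=1$, in both directions; see also \cite{Wan}. Bijectivity and one of the directions were removed by Huang and \v Semrl \cite{HuS} in the complex case and by Legi\v sa \cite{Leg} in the real case. Unlike those maps, a coherency preserver may identify adjacent matrices, and this changes the problem considerably. For complex $2\times2$ matrices, which model Minkowski spacetime, the continuous coherency preservers were found by de Seguins Pazzis and \v Semrl \cite{SPS} and the general ones by Mori and \v Semrl \cite{MoS2}. The latter showed that a nonstandard coherency preserver of $H_2$ sends the complement of a point into a light cone, or the complement of a lightlike line into a lightlike line. They obtained similar results on domains. Singular differences of larger matrices were studied by Havlicek and \v Semrl \cite{HaS} and by Huang and Havlicek \cite{HuH}, for surjective maps that preserve the relation in both directions.

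In \cite[Subsection 1.4]{MoS2}, Mori and \v Semrl asked for a result on coherency preservers of hermitian matrices of arbitrary size, and for a result on maps satisfying (\ref{sing}). Theorems \ref{three} and \ref{main} provide these, over both fields and on all domains. For complex $2\times2$ matrices the description of the nonstandard maps in \cite{MoS2} is finer than ours. We do not list the nonstandard maps for general $n$, and we will see from examples that they are far more varied than for $n=2$.

The idea of the proofs is to recover Loewner's order from (\ref{sing}). A matrix having singular difference with each member of a chain of length $n$ is trapped between the ends of that chain. This allows us to locate values of $\phi$ without any continuity. Where the range is dense we then construct an inverse of $\pm\phi$ and show that it is an order embedding. The form of such embeddings is known from the work of \v Semrl \cite{Sem} in the real case and of Mori and \v Semrl \cite{MoS} in the complex case, and this is the only nonelementary result we use. In the proof of Theorem \ref{three} we follow \cite{MoS2} in passing to a compactification and in studying triples of points and two-dimensional surfaces there. The passage from an open subset to the whole domain by an identity theorem is modelled on \cite{MoS,MoS2,Sem}.

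Section 2 collects the linear algebra, Section 3 contains the proofs of the two theorems, and Section 4 discusses their sharpness.

\section{Preliminary results}

A map $\theta$ is an \emph{order embedding} if $X\le Y\iff\theta(X)\le\theta(Y)$ for all $X,Y$ in its domain. The following is \cite[Theorem 1.2]{Sem} for $\F=\R$ and \cite[Theorems 1.2 and 4.4]{MoS} for $\F=\C$.

\begin{theorem}\label{cited}
Let $n\ge2$ and let $\cO\subset H_n$ be a matrix domain. Every order embedding $\theta:\cO\to H_n$ is standard, with $c=1$.
\end{theorem}

The map $\psi_K$ is a homeomorphism between open subsets of $H_n$, with inverse $\psi_{-K}$. Moreover, $\psi_K(TXT^*)=T\psi_{T^*KT}(X)T^*$ and $\psi_K(X)^t=\psi_{K^t}(X^t)$. Hence a standard map is a homeomorphism onto a matrix domain, and its inverse is standard.

We write $X\bowtie Y$ if $X-Y$ is singular. An open interval is convex, contains $[X,Y]$ whenever it contains $X$ and $Y$, and contains strict lower and upper bounds for each of its finite subsets. If $X$ is invertible, then
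\begin{equation}\label{rankone}
X\bowtie t\,vv^*\iff t\,v^*X^{-1}v=1 .
\end{equation}
If $X>0$ and $v\ne0$, this value of $t$ is the largest one with $t\,vv^*\le X$; compare \cite{BG}.

\begin{lemma}\label{path}
Let $\J$ be an open interval, $X,Y\in\J$, and $\rank(X-Y)=k$. Then there are $X=Z_0,Z_1,\dots,Z_k=Y$ in $\J$ with consecutive terms coherent. Consequently, every coherency preserver on $\J$ preserves singular differences.
\end{lemma}

\begin{proof}
Write $Y-X$ as a sum of $k$ hermitian matrices of rank one. If $\J=H_n$ or $\J=\{Z:Z>A\}$, add them to $X$ one at a time, the positive ones first. If $\J=\{Z:Z<B\}$, start with the negative ones. The interval $(A,B)$ is carried onto $\{Z:Z>(B-A)^{-1}\}$ by the map $Z\mapsto(B-Z)^{-1}$, which preserves the rank of differences. The last assertion follows from the subadditivity of rank.
\end{proof}

\begin{lemma}\label{trap}
Let $Y_1<\dots<Y_k$ and let $Z\bowtie Y_j$ for all $j$. Then $k\le n$. If $k=n$, then $Y_1\le Z\le Y_n$.
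\end{lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n$ denote the eigenvalues of a hermitian matrix. For each $i$ the number $\lambda_i(Y_j-Z)$ increases strictly with $j$. If we choose $i_j$ with $\lambda_{i_j}(Y_j-Z)=0$, then $i_1<\dots<i_k$. So $k\le n$. For $k=n$ we get $\lambda_1(Y_1-Z)=0=\lambda_n(Y_n-Z)$.
\end{proof}

The next two lemmas produce matrices to which Lemma \ref{trap} can be applied. What matters is that $n+1$ singular differences can often be prescribed.

\begin{lemma}\label{chain}
Let $X_1<\dots<X_n$. There is $Z\in[X_1,X_n]$ with $Z\bowtie X_j$ for all $j$. If $W<X_n$ and $X_1-W$ is invertible and indefinite, then $Z$ can be chosen so that also $Z\bowtie W$.
\end{lemma}

\begin{proof}
Consider nonzero vectors $v_1,\dots,v_n$ with
\begin{equation}\label{orth}
v_i^*(X_j-X_i)v_j=0,\qquad i\ne j .
\end{equation}
Every partial family with this property can be completed, because a new vector has to satisfy at most $n-1$ homogeneous linear equations.

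Such vectors form a basis. Indeed, let $u_i$ be scalar multiples of $v_i$ with sum zero, and put $w_k=u_{k+1}+\dots+u_n=-(u_1+\dots+u_k)$. Then
$$
\sum_{k=1}^{n-1}w_k^*(X_{k+1}-X_k)w_k=-\sum_{i<j}u_i^*(X_j-X_i)u_j=0 .
$$
Thus all $w_k$, and hence all $u_i$, vanish. Define $Z$ by $Zv_j=X_jv_j$. It is hermitian by (\ref{orth}), it satisfies $Z\bowtie X_j$, and it lies in $[X_1,X_n]$ by Lemma \ref{trap}.

For the second assertion we may assume, after a translation and a congruence, that $W=0$ and $X_n=I$. Then $X_1$ has a negative eigenvalue and an eigenvalue in $(0,1)$, so there is $u\ne0$ with $u^*(X_1^{-1}-I)u=0$. The vectors $v_1=X_1^{-1}u$ and $v_n=u$ satisfy (\ref{orth}). Complete the family and define $Z$ as above. Then $Z(v_1-v_n)=0$ and $v_1\ne v_n$.
\end{proof}

We call an element of a finite set \emph{least} if it is $<$ all the other elements, and \emph{greatest} if it is $>$ all of them.

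\begin{lemma}\label{greedy}
Let $X_1,\dots,X_n\in(A,C)$ be distinct. If none of them is least, there is $Z\in[A,C]$ with $Z\bowtie A$ and $Z\bowtie X_j$ for all $j$. If none of them is greatest, there is $Z\in[A,C]$ with $Z\bowtie C$ and $Z\bowtie X_j$ for all $j$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first assertion, and we may take $A=0$. For a unit vector $v$ put $q_j(v)=v^*X_j^{-1}v$. The sets $\{v: q_j(v)>q_i(v)\text{ for all }i\ne j\}$ are open and pairwise disjoint. If the $j$-th set were the whole unit sphere, then $X_j$ would be least. Since the sphere is connected, there is a $v$ for which $q=\max_jq_j(v)$ is attained at two indices. By (\ref{rankone}), $Z_1=q^{-1}vv^*$ satisfies $Z_1\le X_j$ for all $j$, and $Z_1\bowtie X_j$ for these two indices.

This is the case $k=1$ of the following situation: $Z_k\in[0,C]$ has rank at most $k$, and there is a set $J$ of $k+1$ indices such that $Z_k\bowtie X_j$ for $j\in J$ and $Z_k\le X_j$ for $j\notin J$. Suppose that $k+1<n$. Choose a nonzero vector in the kernel of $X_j-Z_k$ for each $j\in J$, and a unit vector $w$ orthogonal to the chosen vectors. Let $t\ge0$ be the largest number such that $Z_{k+1}=Z_k+t\,ww^*$ satisfies $Z_{k+1}\le X_j$ for all $j\notin J$. The relations $Z_{k+1}\bowtie X_j$, $j\in J$, hold by the choice of $w$. By the maximality of $t$ there is one more such relation with $j\notin J$. Also $0\le Z_{k+1}\le C$, so the situation is reproduced with $k+1$ in place of $k$. The matrix $Z=Z_{n-1}$ is singular and has the required properties.
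\end{proof}

We continue with the identity theorem.

\begin{lemma}\label{identity}
Let $\U$ be a matrix domain and let $\phi:\U\to H_n$ preserve singular differences on every open interval contained in $\U$. If $\phi$ is standard on some matrix domain contained in $\U$, then $\phi$ is standard.
\end{lemma}

\begin{proof}
After translations, a congruence, and possibly a change of sign and a transposition, $\phi=\psi_K$ on a nonempty open set. Let $\W$ be the interior of the set of all $X\in\U$ with $(XK+I)\phi(X)=X$. This equation gives $(XK+I)(I-\phi(X)K)=I$, and hence $\phi(X)=\psi_K(X)$. We have to show that $\W=\U$.

Let $\J\subset\U$ be an open interval and suppose that $X\in\J$ satisfies $X\bowtie Z_0$ for some $Z_0\in\W\cap\J$. Put
$$
Y=\phi(X),\qquad M=KY-I,\qquad N=(XK+I)Y-X=XM+Y .
$$
If $P\in H_n$ is singular and close to $Z_0-X$, then $Z=X+P\in\W\cap\J$, and so the matrix $(ZK+I)(Y-\phi(Z))=N+PM$ is singular. The singular elements of $H_n$ are parametrized polynomially by $P=R\diag(0,\delta_2,\dots,\delta_n)R^*$, with $R$ an arbitrary matrix and $\delta_j\in\R$. Therefore $\det(N+PM)=0$ for all singular $P\in H_n$.

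The matrix $M^*N=M^*XM+YKY-Y$ is hermitian, and $M$, $N$ have no common nonzero kernel vector. Thus $(N+iM)^*(N+iM)=N^*N+M^*M>0$. The polynomial $\det(N+tM)$ is therefore nonzero, and $L=N+tM$ is invertible for some real $t$. The matrix $G=ML^{-1}$ is hermitian because $L^*GL=L^*M$ is. Let $v$ be a unit eigenvector of $G$ with eigenvalue $g$, and take $P=t(I-vv^*)$. Then $(N+PM)L^{-1}=I-tg\,vv^*$ is singular, so $tg=1$. Hence $tG=I$, that is, $N=0$.

The matrices $X$ just considered form an open set, so they all lie in $\W$. By Lemma \ref{path}, every open interval in $\U$ that meets $\W$ is contained in $\W$. Thus $\W$ is closed in $\U$, and $\W=\U$.
\end{proof}

The rest of this section is needed only for Theorem \ref{three}. We use the classical compactification of $H_n$; see \cite{Wan,MoS2,Sem}. Let $\oH$ be the set of row spaces of the $n\times2n$ matrices $[X\ Y]$ of rank $n$ with $XY^*=YX^*$, with the topology of the Grassmannian. We identify $Y\in H_n$ with $[I\ Y]$ and call such points \emph{finite}. They form an open subset. The metric $d(\mathcal M,\mathcal N)=n-\dim(\mathcal M\cap\mathcal N)$ extends the rank of the difference, and two points are coherent if their distance is at most one.

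Translations, congruences, the change of sign and the maps $\psi_K$ extend to $\oH$ by sending $[X\ Y]$ to
$$
[X\ \ Y+XS],\qquad [XT^{-1}\ \ YT^*],\qquad [X\ \ {-Y}],\qquad [X+YK\ \ Y],
$$
respectively. They generate a group $\G$ of homeomorphisms preserving $d$. It contains the inversion, since $-Y^{-1}=\psi_I(Y-I)-I$.

Put $\oR=\R\cup\{\infty\}$. Taking real diagonal $X$ and $Y$, we obtain the \emph{diagonal points} $\diag(t_1,\dots,t_n)$, $t_i\in\oR$. The distance between two of them is the number of entries in which they differ. With diagonal $S,T,K$ we can apply an arbitrary orientation preserving M\"obius transformation of the circle $\oR$ to each entry separately.

Since $(X+iY)(X+iY)^*=XX^*+YY^*>0$, a given point is made finite by $\psi_{tI}$ for all but finitely many real $t$. So every point $Y\in\oH$ is unitarily congruent to a diagonal point, and the number of entries equal to $\alpha\in\R$ is $n-d(Y,\alpha I)$. We call this number the multiplicity of $\alpha$ in $Y$.

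A triple in $\oH$ is \emph{timelike} if some element of $\G$ carries it to $-I,0,I$. The order of the points is irrelevant, because $\G$ acts triply transitively on the points $\alpha I$, $\alpha\in\oR$. As multiplicities add up to at most $n$, a timelike triple $Y_0,Y_1,Y_2$ admits no point $Y$ with
\begin{equation}\label{nopoint}
d(Y,Y_0)\le1,\qquad d(Y,Y_1)\le n-1,\qquad d(Y,Y_2)\le n-1 .
\end{equation}

\begin{lemma}\label{normal}
If $A<B<C$, there is $\gamma\in\G$ which sends $-I,0,I$ to $A,B,C$, maps $[-I,I]$ onto $[A,C]$, and restricts to an order embedding of $(-I,I)$ onto $(A,C)$. Moreover, matrices $Y_0,Y_1,Y_2$ form a timelike triple whenever $(Y_1-Y_0)^{-1}-(Y_2-Y_0)^{-1}$ exists and is definite.
\end{lemma}

\begin{proof}
The map $X\mapsto(C-X)^{-1}-(C-A)^{-1}$, followed by a suitable congruence, sends $A,B,C$ to $0,I,\infty I$ and is an order embedding of $(A,C)$ onto the set of positive definite matrices. Compose its inverse with the corresponding map for $-I,0,I$. The assertion on closed intervals follows by taking closures. For the last statement, $Y\mapsto(Y-Y_0)^{-1}$ followed by a translation, a congruence and possibly a change of sign sends $Y_0,Y_1,Y_2$ to $\infty I,0,I$.
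\end{proof}

\begin{lemma}\label{torus}
Let $Y\in\oH$.
\begin{itemize}
\item[(a)] Suppose that $Y$ is coherent with two diagonal points which differ exactly in the $i$-th entry. Then $Y$ is diagonal and agrees with them in all other entries.
\item[(b)] Suppose that $Y$ is coherent with three diagonal points, each of which differs from a diagonal point $D$ in exactly one entry, and that the positions of these three entries are distinct. Then $Y=D$.
\item[(c)] Suppose that $Y$ is coherent with three diagonal points, any two of which differ exactly in the entries $i$ and $j$, where $i\ne j$. Then the triple of their $i$-th entries and the triple of their $j$-th entries have opposite orientations in $\oR$.
\end{itemize}
\end{lemma}

\begin{proof}
If the difference of two hermitian matrices of rank at most one is nonzero, then its image is the sum of their images. Hence, if a matrix $Y$ is coherent with distinct matrices $Y_1$ and $Y_2$, then
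\begin{equation}\label{image}
\Image(Y-Y_1)\subset\Image(Y_2-Y_1).
\end{equation}
In (a) and (b) we make all points finite by some $\psi_{tI}$. Then (a) follows from (\ref{image}). In (b), the image of $Y-D$ lies in three coordinate planes whose intersection is zero.

Suppose that the orientations in (c) agree. Entrywise M\"obius transformations carry the three points to $-E,0,E$, where $E$ is the projection onto the plane of the coordinates $i,j$. After applying $\psi_{tI}$ with a suitable small $t$, the point $Y$ is finite and the three points are $-\alpha E,0,\beta E$ with $\alpha,\beta>0$. By (\ref{image}), $Y$ acts on the plane $\Image E$. There it has the three eigenvalues $-\alpha,0,\beta$, which is impossible.
\end{proof}

\begin{lemma}\label{box}
Let $A=\diag(a_i)$, $B=\diag(b_i)$, $C=\diag(c_i)$, where $a_i,b_i,c_i$ are distinct real numbers for each $i$. Let $A_0<B_0<C_0$ be the diagonal matrices obtained by arranging each triple $a_i,b_i,c_i$ increasingly. Let $\chi$ be a coherency preserver from a neighbourhood of $[A_0,C_0]$ into $\oH$ which sends $A,B,C$ to $-I,0,I$.
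\begin{itemize}
\item[(i)] The triple $\chi(A_0),\chi(B_0),\chi(C_0)$ is timelike.
\item[(ii)] If $A<B<C$, there are a unitary matrix $V$ and strictly increasing functions $f_i:[a_i,c_i]\to[-1,1]$ such that $\chi(\diag(t_i))=V\diag(f_i(t_i))V^*$ for all $t_i\in[a_i,c_i]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J_i$ be the smallest interval containing $a_i,b_i,c_i$. Changing one entry at a time, we see that $\chi$ does not increase distances between diagonal matrices in $[A_0,C_0]$. Let $X$ be a diagonal matrix which takes $p$ entries from $A$, $q$ from $B$ and $r$ from $C$, where $p+q+r=n$. The multiplicities of $-1,0,1$ in $\chi(X)$ are then at least $p,q,r$. So they are equal to these numbers, and $\chi(X)$ is finite.

For fixed $i\ne j$ let $B(s,t)$ be the matrix $B$ with the $i$-th and $j$-th diagonal entries replaced by $s$ and $t$. Then $P_i=\chi(B(c_i,b_j))$ is a rank one projection, which depends only on $i$. The matrix $\chi(B(a_i,b_j))$ is the negative of a rank one projection and is coherent with $P_i$, so it equals $-P_i$. Further, $\chi(B(c_i,a_j))=R-S$ with orthogonal rank one projections $R,S$, and this matrix is coherent with $P_i$ and $-P_j$. Write $P_i=vv^*$. By (\ref{image}), $v$ lies in the plane $\Image(R-S)$, and (\ref{rankone}) on this plane gives $v^*(R-S)v=1$. Thus $P_i=R$, and similarly $P_j=S$. The projections $P_1,\dots,P_n$ are therefore pairwise orthogonal. After a unitary congruence we may assume that they are the diagonal matrix units.

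Let $\Delta(\alpha,\beta)$ be the diagonal point with $\alpha,\beta$ in positions $i,j$ and zeros elsewhere. We know that $\chi$ sends $B(b_i,b_j)$, $B(c_i,b_j)$, $B(b_i,a_j)$, $B(c_i,a_j)$ to $\Delta(0,0)$, $\Delta(1,0)$, $\Delta(0,-1)$, $\Delta(1,-1)$. By Lemma \ref{torus}(a), for $s\in J_i$ we have
$$
\chi(B(s,b_j))=\Delta(f_i(s),0),\qquad \chi(B(s,a_j))=\Delta(\alpha,-1),
$$
with a function $f_i:J_i\to\oR$ independent of $j$ and some $\alpha\in\oR$. These two points are coherent, so $\alpha=f_i(s)$. The same lemma now shows that $\chi(B(s,t))=\Delta(f_i(s),\beta)$ for some $\beta$. Arguing in the same way with the other variable, we get
\begin{equation}\label{product}
\chi(B(s,t))=\Delta(f_i(s),f_j(t)),\qquad s\in J_i,\ t\in J_j .
\end{equation}
Lemma \ref{torus}(b) and induction on the number of indices with $t_k\ne b_k$ give
\begin{equation}\label{fullproduct}
\chi(\diag(t_k))=\diag(f_k(t_k)),\quad\text{provided $f_k(t_k)\ne0$ whenever $t_k\ne b_k$.}
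\end{equation}

Let $s_1<s_2<s_3$ have distinct images under $f_i$, and let $t_1<t_2<t_3$ have distinct images under $f_j$. We apply Lemma \ref{chain} to the $2\times2$ matrices $X_1=\diag(s_1,t_2)$, $X_2=\diag(s_3,t_3)$ and $W=\diag(s_2,t_1)$. It yields a matrix in $[A_0,C_0]$ coherent with $B(s_1,t_2)$, $B(s_2,t_1)$ and $B(s_3,t_3)$. By (\ref{product}) and Lemma \ref{torus}(c), the triples
$$
f_i(s_1),f_i(s_2),f_i(s_3)\qquad\text{and}\qquad f_j(t_1),f_j(t_2),f_j(t_3)
$$
have the same orientation. Each $f_k$ takes the values $-1,0,1$. It follows that all such triples, for all indices, have one and the same orientation. Formula (\ref{fullproduct}) applies to $A_0,B_0,C_0$, and entrywise M\"obius transformations now give (i).

Assume that $A<B<C$. Then the common orientation is positive. We claim that $f_i$ is not constant on any open subinterval of $J_i$. Suppose that $f_i=\alpha$ near an interior point $s_0$, and take distinct $s_1,s_2\in J_i$ at which $f_i\ne\alpha$. Fix $j\ne i$ and a point $t_0\in J_j$ at which $f_j$ is not locally constant. Take $t_3,t_4\in J_j\setminus\{t_0\}$ with $f_j(t_3)\ne f_j(t_4)$. There are $t_1,t_2\in J_j$ arbitrarily close to $t_0$ with $f_j(t_1)\ne f_j(t_2)$. After interchanging them if necessary, we can solve the equations
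\begin{equation}\label{hyperbola}
(s_k-s_0)(t_k-\tau)=z^2,
\end{equation}
$k=1,2$, with $\tau\in\R$ and $z>0$. As $t_1,t_2\to t_0$, we have $z\to0$ and $\tau\to t_0$. Define $s_3,s_4$ by (\ref{hyperbola}). For $t_1,t_2$ close enough to $t_0$ we then have $f_i(s_3)=f_i(s_4)=\alpha$, and $\chi$ is defined at the matrix $Z$ obtained from $B(s_0,\tau)$ by putting $z$ in the positions $(i,j)$ and $(j,i)$. This matrix is coherent with $B(s_k,t_k)$, $k=1,2,3,4$. The indices $3,4$ and Lemma \ref{torus}(a) give $\chi(Z)=\Delta(\alpha,\beta)$ for some $\beta$. The indices $1,2$ give $f_j(t_1)=\beta=f_j(t_2)$. This contradiction proves the claim.

Next suppose that $f_i(s)=f_i(s')=\alpha$ with $s<s'$. Since $f_i(a_i)\ne f_i(c_i)$, we have $[s,s']\ne J_i$. By the claim, $f_i$ takes values different from $\alpha$ both inside and outside $[s,s']$. It takes at least two such values. So there are $u\in(s,s')$ and $u'\in J_i\setminus[s,s']$ such that $\alpha,f_i(u),f_i(u')$ are distinct. The triples $s,u,u'$ and $u,s',u'$ are both positively oriented, while their images have opposite orientations. This is impossible, and hence $f_i$ is injective. It preserves orientation and sends $a_i,c_i$ to $-1,1$, so it is strictly increasing with values in $[-1,1]$. Now (ii) follows from (\ref{fullproduct}).
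\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{path}, in both cases $\phi$ preserves singular differences on every open interval in $\U$. Assume that for some open interval $\J\subset\U$ the closure of $\phi(\J)$ contains an open interval $\cO_0$. By Lemma \ref{identity} it is enough to show that $\phi$ is standard on some matrix domain contained in $\J$. From now on we restrict $\phi$ to $\J$. Density lets us choose values of $\phi$ in any nonempty open subset of $\cO_0$, and we will do so without comment. Lemma \ref{trap} gives the following rule for $Z,X_1,\dots,X_n\in\J$:
\begin{equation}\label{rule}
\begin{gathered}
\text{if $\phi(X_1)<\dots<\phi(X_n)$ and $Z\bowtie X_j$ for all $j$,}\\
\text{then $\phi(X_1)\le\phi(Z)\le\phi(X_n)$.}
\end{gathered}
\end{equation}

\medskip\noindent
\emph{Step 1. There is an open interval $\cO\subset\cO_0$ such that $X'-X$ is definite whenever $\phi(X),\phi(X')\in\cO$ and $\phi(X)<\phi(X')$.}

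Suppose not. Choose open intervals $\cO_1,\dots,\cO_{2n+1}\subset\cO_0$ such that every element of $\cO_k$ is $<$ every element of $\cO_{k+1}$. For each $k$ take a pair violating the assertion for $\cO_k$, and enlarge it to a set $\mathcal F_k$ of $2n$ matrices whose images form a chain of length $2n$ in $\cO_k$. Choose $A,C\in\J$ such that all the sets $\mathcal F_k$ lie in $(A,C)$. By Lemma \ref{trap}, at most $n$ of the intervals $\cO_k$ contain a matrix $Y\bowtie\phi(A)$, and the same holds for $\phi(C)$. Fix $k$ such that $\cO_k$ contains no matrix of either kind.

Every $n$-element subset of $\mathcal F_k$ has a least and a greatest element. Otherwise Lemma \ref{greedy} and (\ref{rule}) would give $Z\in\J$ with $\phi(Z)\in\cO_k$ and with $\phi(Z)\bowtie\phi(A)$ or $\phi(Z)\bowtie\phi(C)$.

Let $X,X'\in\mathcal F_k$ be the violating pair. Among the other $2n-2$ elements we can find $n-2$ of which none is $<X$, or $n-2$ of which none is $>X$. Together with $X$ and $X'$ they form a set with no least element in the first case, and with no greatest element in the second. This contradiction completes Step 1. We put $\X=\phi^{-1}(\cO)$.

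\medskip\noindent
\emph{Step 2. After replacing $\phi$ and $\cO$ by $-\phi$ and $-\cO$ if necessary, we have}
\begin{equation}\label{mono}
\phi(X)<\phi(X')\ \Rightarrow\ X<X',\qquad X,X'\in\X .
\end{equation}

Let $X,X'\in\X$ and $\phi(X)<\phi(X')$. Insert $n-2$ further values of $\phi$ between these two so as to get a chain. By Step 1 the $n$ chosen preimages form a chain too. Lemma \ref{chain} and (\ref{rule}) give a matrix $Z\in\X$ with
\begin{equation}\label{link}
Z\bowtie X,\qquad Z\bowtie X',\qquad \phi(X)\le\phi(Z)\le\phi(X').
\end{equation}
If $W$ lies strictly between $X$ and $X'$, in either order, then $Z-W$ is not definite. For otherwise one of $Z-X$ and $Z-X'$ would be definite.

Now let $X_1,X_2,X_3\in\X$ and $\phi(X_1)<\phi(X_2)<\phi(X_3)$. Take $Z$ as in (\ref{link}) for the pair $X_1,X_2$. Then $\phi(Z)<\phi(X_3)$, so $Z-X_3$ is definite, and $X_3$ does not lie strictly between $X_1$ and $X_2$. In the same way $X_1$ does not lie strictly between $X_2$ and $X_3$. The three matrices form a chain, so $X_1<X_2<X_3$ or $X_1>X_2>X_3$.

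Consider two pairs in $\X$, each with strictly increasing images. There is a third such pair whose images lie strictly below all four images. By the preceding paragraph, the difference of each given pair has the same sign as the difference of the third pair. So the sign is the same for all pairs, which proves Step 2.

\medskip\noindent
\emph{Step 3. Let $W\in\J$, and let $\cO'\subset\cO$ be an open interval containing no matrix $Y\bowtie\phi(W)$. Then $W<X$ holds either for all $X\in\phi^{-1}(\cO')$ or for none. The same is true of $W>X$.}

The second assertion follows from the first one applied to $X\mapsto-\phi(-X)$. Note that $X-W$ is invertible for all $X\in\phi^{-1}(\cO')$. Suppose that some, but not all, of these $X$ satisfy $W<X$. Take one matrix of each kind, and choose $X_-,X_+\in\phi^{-1}(\cO')$ such that $\phi(X_-)$ is strictly below and $\phi(X_+)$ strictly above the images of both. By (\ref{mono}), $W<X_+$ and $W\not<X_-$.

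We find $X_1\in\phi^{-1}(\cO')$ such that $X_1-W$ is indefinite and $\phi(X_1)\le\phi(X_+)$. If $X_--W$ is indefinite, take $X_1=X_-$. Otherwise $X_-<W<X_+$, and we take for $X_1$ the matrix $Z$ from (\ref{link}) for the pair $X_-,X_+$.

Choose $X_2,\dots,X_n\in\phi^{-1}(\cO')$ with $\phi(X_+)<\phi(X_2)<\dots<\phi(X_n)$. By (\ref{mono}) we have $X_1<\dots<X_n$ and $W<X_+<X_n$. Lemma \ref{chain} gives $Z'\in\J$ with $Z'\bowtie W$ and $Z'\bowtie X_j$ for all $j$. Then $\phi(Z')\in\cO'$ by (\ref{rule}), and $\phi(Z')\bowtie\phi(W)$. This contradicts the assumption on $\cO'$.

\medskip\noindent
\emph{Step 4. If $X,X'\in\X$, $X<X'$, and $\phi(X')-\phi(X)$ is invertible, then $\phi(X)<\phi(X')$.}

For $1\le p\le n$ let $\Omega_p$ be the open set of pairs $(Y,Y')\in\cO\times\cO$ such that $Y'-Y$ is invertible and has exactly $p$ negative eigenvalues. It is connected. Indeed, the corresponding subset of $H_n\times H_n$ is path connected, and a homothety centred at a point of the convex set $\cO$ shrinks any path into $\cO\times\cO$, while its end points move within $\Omega_p$ if they start there.

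Each point of $\Omega_p$ has a neighbourhood $\cO'\times\cO''\subset\Omega_p$ which is a product of open intervals. By Step 3, applied in each variable, $X<X'$ holds for all $(X,X')\in\phi^{-1}(\cO')\times\phi^{-1}(\cO'')$ or for none. By density, overlapping neighbourhoods give the same answer. So $X<X'$ holds for all pairs with $(\phi(X),\phi(X'))\in\Omega_p$ or for none.

Suppose that it holds for all of them. For $k=1,\dots,n$ let $D_k$ be a diagonal matrix with exactly $p$ negative diagonal entries, whose $k$-th diagonal entry is $-n$ and whose other diagonal entries are $\pm1$. Then $D_1+\dots+D_n<0$. Take $Y\in\cO$ and a small $\delta>0$, and choose $X_0,\dots,X_n\in\X$ with $\phi(X_k)$ very close to $Y+\delta(D_1+\dots+D_k)$. Consecutive images form pairs in $\Omega_p$, so $X_0<\dots<X_n$. But $\phi(X_n)<\phi(X_0)$, contrary to (\ref{mono}). This proves Step 4.

\medskip\noindent
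\emph{Step 5. There is an order embedding $\theta:\cO\to\J$ with $\theta(\phi(X))=X$ for all $X\in\X$.}

For $Y\in\cO$ choose $X_k\in\X$ such that $\phi(X_1)<\phi(X_2)<\dots$ and $\phi(X_k)\to Y$. By (\ref{mono}) the sequence $(X_k)$ is increasing, and it is bounded above by every $X\in\X$ with $\phi(X)>Y$. Let $\theta(Y)$ be its limit. Inserting a further value of $\phi$ between $\phi(X)$ and $Y$, we see that for $X\in\X$
\begin{equation}\label{sandwich}
\phi(X)<Y\ \Rightarrow\ X<\theta(Y),\qquad\quad \phi(X)>Y\ \Rightarrow\ X>\theta(Y).
\end{equation}
In particular, $\theta(Y)\in\J$.

If $Y\le Y'$, then (\ref{sandwich}) gives $X_k<\theta(Y')$ for all $k$, so $\theta(Y)\le\theta(Y')$. Conversely, let $\theta(Y)\le\theta(Y')$. There are $X,X'\in\X$ such that $\phi(X)<Y$ and $\phi(X')>Y'$ are arbitrarily close to $Y$ and $Y'$ and have an invertible difference. Then $X<X'$ by (\ref{sandwich}), and $\phi(X)<\phi(X')$ by Step 4. In the limit we get $Y\le Y'$.

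Thus $\theta$ is an order embedding. By Theorem \ref{cited} it is standard, and in particular continuous. For $X\in\X$ and small $\varepsilon>0$ we have $\theta(\phi(X)-\varepsilon I)<X<\theta(\phi(X)+\varepsilon I)$ by (\ref{sandwich}). Hence $X=\theta(\phi(X))$.

\medskip\noindent
\emph{Step 6. We have $\phi(\theta(Y))=Y$ for all $Y\in\cO$.}

Put $W=\theta(Y)$, and let $P\ge0$ be singular with $Y+P\in\cO$. Every open interval $\cO'\subset\cO$ around $Y+P$ contains a value $\phi(X)>Y$ and a value $\phi(X')\not\ge Y$. Then $X>W$ by (\ref{sandwich}), while $X'=\theta(\phi(X'))\not\ge W$. By Step 3, $\cO'$ contains a matrix having singular difference with $\phi(W)$. As $\cO'$ can be arbitrarily small,
$$
\det(Y-\phi(W)+P)=0 .
$$
Take $P=t(I-vv^*)$ with a unit vector $v$ and small $t>0$. The left-hand side is a polynomial in $t$, in which $t^{n-1}$ has the coefficient $v^*(Y-\phi(W))v$. This coefficient vanishes for every $v$, so $\phi(W)=Y$.

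\medskip
We have shown that $\phi$ coincides with the standard map $\theta^{-1}$ on the matrix domain $\theta(\cO)$. Lemma \ref{identity} completes the proof.
\end{proof}

Theorem \ref{three} will be deduced from the following statement.

\begin{proposition}\label{timelike}
Let $\U$ be a matrix domain and let $\phi:\U\to H_n$ preserve coherency. Assume that $A<B<C$, $[A,C]\subset\U$, and that the triple $\phi(A),\phi(B),\phi(C)$ is timelike. Then $\phi$ is standard.
\end{proposition}

\begin{proof}
Take $\gamma$ as in Lemma \ref{normal}, and $\gamma'\in\G$ sending $\phi(A),\phi(B),\phi(C)$ to $-I,0,I$. Then $\chi=\gamma'\circ\phi\circ\gamma$ is a coherency preserver from a neighbourhood of $[-I,I]$ into $\oH$, and it fixes $-I,0,I$. Each matrix in $(-I,I)$ is diagonal in some orthonormal basis. By Lemma \ref{box}(ii), every map $\chi$ with these properties sends $(-I,I)$ into itself and satisfies
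\begin{equation}\label{sign}
X\ge0\iff\chi(X)\ge0,\qquad X\in(-I,I).
\end{equation}
Given $W\in(-I,I)$, let $\gamma_1$ and $\gamma_2$ be the maps from Lemma \ref{normal} for the chains $-I<W<I$ and $-I<\chi(W)<I$. Applying (\ref{sign}) to $\gamma_2^{-1}\circ\chi\circ\gamma_1$, we get $X\ge W\iff\chi(X)\ge\chi(W)$ for all $X\in(-I,I)$. So $\chi$ is an order embedding of $(-I,I)$, and it maps this interval onto an open set by Theorem \ref{cited}. Hence $\phi((A,C))$ is open, and $\phi$ is standard by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
A standard map has an open range, and it sends $X_0-\delta I$, $X_0$, $X_0+\delta I$ to a chain if $\delta>0$ is small. So (a) implies (b), (c) and (d). A chain of three matrices is timelike by Lemma \ref{normal}, so (b) implies (a) by Proposition \ref{timelike}.

To see that (c) implies (a), assume that $\phi$ is not standard. Let $A<C$ and $[A,C]\subset\U$. By compactness, $[A,C]$ lies in an open interval contained in $\U$, so $\phi$ preserves singular differences on it. Put
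$$
\eta(X)=(\phi(X)-\phi(A))^{-1}
$$
for those $X\in(A,C)$ for which the inverse exists. Suppose that $\eta(X_1)<\eta(X_2)$. Then $\phi(A),\phi(X_1),\phi(X_2)$ is timelike by Lemma \ref{normal}. By Proposition \ref{timelike}, $X_1-X_2$ is not definite. Hence $(X_1-A)^{-1}-(X_2-A)^{-1}$ is not definite, and there are $v\ne0$ and $t>0$ with
$$
t\,v^*(X_1-A)^{-1}v=t\,v^*(X_2-A)^{-1}v=1 .
$$
The matrix $Z=A+t\,vv^*\in[A,C]$ is coherent with $A$ and satisfies $Z\bowtie X_1$ and $Z\bowtie X_2$. So $\phi(Z)$ is a point as in (\ref{nopoint}), a contradiction.

Thus no two values of $\eta$ have a definite difference, and the same is true in the closure of the range of $\eta$. This closure meets each line parallel to $I$ at most once, so it is a null set by Fubini's theorem. Since inversion is a diffeomorphism and the singular matrices form a null set, $\phi((A,C))$ is a null set. Countably many such intervals cover $\U$, so (c) fails.

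Finally, let $\U=H_n$ and $\phi(A)<\phi(B)<\phi(C)$. We may assume that $B=0$. By Lemma \ref{path}, the matrices $A$, $C$ and $A-C$ are invertible, and so is $D=C^{-1}-A^{-1}$. We claim that
\begin{equation}\label{isotropic}
v^*Dv=0\ \Rightarrow\ v^*A^{-1}v=0 .
\end{equation}
Otherwise (\ref{rankone}) gives a multiple $Z$ of $vv^*$ with $Z\bowtie A$ and $Z\bowtie C$, and $\phi(Z)$ is again a point as in (\ref{nopoint}).

If $D$ is indefinite, (\ref{isotropic}) implies that $A^{-1}$ is a multiple of $D$. To see this, apply a congruence so that $D=I\oplus(-I)$. Then test (\ref{isotropic}) on $u+\omega w$, where $u$ and $w$ are unit vectors in the two summands and $\omega\in\F$, $|\omega|=1$. We get $u^*A^{-1}w=0$ and $u^*A^{-1}u=-w^*A^{-1}w$ for all such $u,w$, as required.

So $D$ is definite or $A^{-1}$ is a multiple of $D$. In both cases one congruence diagonalizes $D$ and $A^{-1}$, and we may assume that $A$ and $C$ are diagonal. We apply Lemma \ref{box}(i) to $\gamma'\circ\phi$, where $\gamma'\in\G$ sends $\phi(A),\phi(B),\phi(C)$ to $-I,0,I$. It gives $A_0<B_0<C_0$ whose images under $\phi$ form a timelike triple. By Proposition \ref{timelike}, (d) implies (a).
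\end{proof}

\section{Final remarks}

\begin{enumerate}

\item
Theorem \ref{main} contains several statements of a more traditional kind. A map on a matrix domain satisfying (\ref{sing}) or (\ref{coh}) is standard as soon as its range is not meagre, because the domain is a countable union of open intervals. This applies to all surjective maps and, by invariance of domain, to all continuous injective maps. The reverse implication in (\ref{sing}) or (\ref{coh}) then holds automatically.

\item
The number three in Theorem \ref{three} cannot be lowered. Let $\phi(X)$ be the orthogonal projection onto $\Image X$. If $X$ and $Y$ are coherent, then one of $\Image X$, $\Image Y$ is contained in the other with codimension at most one. So $\phi:H_n\to H_n$ preserves coherency. It fixes $0$ and $I$, and it is not standard.

\item
The range of a nonstandard map satisfying (\ref{sing}) can be a hypersurface. Map the scalar matrices in an arbitrary way onto the set of singular matrices, and send all other matrices to $0$.

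For $n=3$ the range need not even lie in a proper algebraic subset, in contrast with the description in \cite{MoS2}. Let $h$ be a strictly convex function on the trace zero matrices in $H_2$, with Lipschitz constant less than one for the operator norm. Choose it so that
$$
\mathcal S=\{X+h(X)I: X\in H_2,\ \operatorname{tr}X=0\}
$$
lies in no proper algebraic subset of $H_2$. Distinct points of $\mathcal S$ have an indefinite difference, and no three are collinear. Any three of them are coherent with a common matrix. Indeed, translate them to $A,0,C$. Then $C^{-1}-A^{-1}$ has a negative determinant and is not proportional to $A^{-1}$. So (\ref{isotropic}) fails, and (\ref{rankone}) gives the required matrix.

Let $\mathcal Y$ be the set of all $Y\in H_3$ such that the entry $y_{33}$ is nonzero and its Schur complement $\sigma(Y)\in H_2$ lies in $\mathcal S$. This set lies in no proper algebraic subset of $H_3$. Let $\phi$ map the scalar matrices onto $\mathcal Y$. For a nonscalar $X$ put $\phi(X)=Z\oplus0$, where $Z\in H_2$ is coherent with $\sigma(\phi(\lambda I))$ for every eigenvalue $\lambda$ of $X$. Since $\det(Y-(Z\oplus0))=y_{33}\det(\sigma(Y)-Z)$, the map $\phi$ satisfies (\ref{sing}).

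\item
For $n\ge4$ a coherency preserver can have a dense set of exceptional points, with unrelated behaviour at each of them. Choose a dense sequence $(R_k)$ in $H_n$ with invertible differences, and arbitrary rank two projections $E_k$. For each $k$ and each rank one projection $P$ choose a rank one projection $g_k(P)\le E_k$. Put $\phi(R_k)=E_k$ and $\phi(R_k+tP)=g_k(P)$ for $t\ne0$, and let $\phi=0$ elsewhere. A matrix coherent with $R_k$ and a matrix coherent with $R_l$, $l\ne k$, differ by a matrix of rank at least $n-2\ge2$. Hence $\phi$ is well defined and preserves coherency.

\item
For $n\ge3$ the three point criterion fails under assumption (\ref{sing}), and even $n+1$ points are not enough. Let $D_0=\diag(1,\dots,n)$, and for $1\le k\le n$ let $D_k$ be obtained from $D_0$ by replacing the entry $k$ with $0$. Put $\phi(jI)=jI$ for $j=0,\dots,n$. For every other $X$ choose $k\in\{0,\dots,n\}$ which is not an eigenvalue of $X$, and put $\phi(X)=D_k$. The differences $D_k-D_l$ have rank at most two, and every $j\in\{0,\dots,n\}\setminus\{k\}$ is an eigenvalue of $D_k$. So $\phi$ preserves singular differences. We do not know whether a sufficiently long finite chain in the range forces a map $\phi:H_n\to H_n$ satisfying (\ref{sing}) to be standard.

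\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BG} P. Busch and S.P. Gudder, Effects as functions on projective Hilbert space, {\em Lett. Math. Phys.} {\bf 47} (1999), 329--337.

\bibitem{HaS} H. Havlicek and P. \v Semrl, From geometry to invertibility preservers, {\em Studia Math.} {\bf 174} (2006), 99--109.

\bibitem{Hu1} L.K. Hua, Geometries of matrices I. Generalizations of von Staudt's theorem, {\em Trans. Amer. Math. Soc.} {\bf 57} (1945), 441--481.

\bibitem{Hu2} L.K. Hua, Geometry of symmetric matrices over any field with characteristic other than two, {\em Ann. Math.} {\bf 50} (1949), 8--31.

\bibitem{HuH} W.-l. Huang and H. Havlicek, Diameter preserving surjections in the geometry of matrices, {\em Linear Algebra Appl.} {\bf 429} (2008), 376--386.

\bibitem{HuS} W.-l. Huang and P. \v Semrl, Adjacency preserving maps on hermitian matrices, {\em Canad. J. Math.} {\bf 60} (2008), 1050--1066.

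\bibitem{Leg} P. Legi\v sa, Adjacency preserving mappings on real symmetric matrices, {\em Math. Commun.} {\bf 16} (2011), 419--432.

\bibitem{MoS} M. Mori and P. \v Semrl, Loewner's theorem for maps on operator domains, {\em Canad. J. Math.} {\bf 75} (2023), 912--944; arXiv:2006.04488.

\bibitem{MoS2} M. Mori and P. \v Semrl, Optimal version of the fundamental theorem of chronogeometry, {\em Adv. Math.} {\bf 480} (2025), 110528; arXiv:2406.18874.

\bibitem{SPS} C. de Seguins Pazzis and P. \v Semrl, Continuous space-time transformations, {\em Adv. Geom.} {\bf 18} (2018), 385--393.

\bibitem{Sem} P. \v Semrl, Order embeddings of real matrix domains, arXiv:2606.20126 (2026).

\bibitem{Wan} Z.-X. Wan, {\em Geometry of matrices}, World Scientific, Singapore, 1996.

\end{thebibliography}

\end{document}
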